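# Dense counterexamples to the general Aharoni–Zerbib conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalizing Tuza's conjecture, Aharoni and Zerbib conjectured that the largest ratio between the $m$-cover number and the $m$-matching number of a $k$-uniform hypergraph is attained when the $m$-matching number is one. We disprove this for every sufficiently large $m$ and every $k\ge m+2$. For $k\ge 2m$ the conjecture fails by a factor exponential in $m$. For all $1\le m<k$ we determine the largest ratio to within a factor of two. The method also shows that the Guruswami–Sandeep bound for $m=k-1$ is asymptotically optimal, both as an integrality gap and as an approximation ratio. For triangles, we show that the optimal asymptotic Tuza constant of $n$-vertex graphs with cover number at least $\beta n^2$ is $2-\Theta(\beta)$. Tuza's conjecture itself, and the case $m=k-1$ of the general conjecture, remain open.

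## 1. Introduction

Let $H$ be a finite $k$-uniform hypergraph (a *$k$-graph*), and let $1\le m<k$.

- An *$m$-cover* is a family of $m$-sets such that every edge contains one of them. Its minimum size is $\tau_m(H)$.
- An *$m$-matching* is a set of edges, any two of which share fewer than $m$ vertices. Its maximum size is $\nu_m(H)$.
- $\tau_m^*(H)$ is the minimum total weight of a nonnegative weighting of $m$-sets that gives weight at least $1$ to the $m$-subsets of every edge.

Clearly $\nu_m\le\tau_m^*\le\tau_m\le\binom km\nu_m$. We omit the subscript when $m=1$. With $H$ ranging over nonempty $k$-graphs, put
$$h(k,m)=\sup\frac{\tau_m(H)}{\nu_m(H)},\qquad g(k,m)=\max\{\tau_m(H):\nu_m(H)=1\}.$$

**Conjecture (Aharoni and Zerbib [2]).** $h(k,m)=g(k,m)$ for all $k$ and $m$.

Since $g(k,k-1)=\lceil (k+1)/2\rceil$, the case $(k,m)=(3,2)$ implies Tuza's conjecture: the triangles of a graph can be met by at most twice as many edges as the maximum number of edge-disjoint triangles.

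### Previous work

For triangles, Haxell's constant $66/23$ [10] has recently been lowered to $8/3$ [16]. Krivelevich [13] proved both fractional relaxations. Baron and Kahn [4] showed that dense graphs can approach the constant $2$.

For $m=k-1$, Parker [17] proved the conjectured bound when $\nu_{k-1}\le3$. Wang [19] proved $\tau^*_{k-1}\le\frac{k+1}2\nu_{k-1}$. Guruswami and Sandeep [9] proved
$$\tau_{k-1}\le\left(k/2+O(\sqrt{k\log k})\right)\tau_{k-1}^*,\tag{1}$$
and gave an approximation algorithm with this ratio. Bounds for other $m$ appear in [2, 5, 17].

To our knowledge, no lower bound on $h(k,m)$ exceeding $g(k,m)$ was known, nor was it known whether the factor in (1) must grow linearly with $k$.

### Results

**Theorem 1.** Let $1\le m<k$ and $\varepsilon>0$. There is $\beta>0$ such that, for all large $N$, some $k$-partite $k$-graph $H$ with parts of size $N$ satisfies
$$\tau_m(H)\ge\beta N^m\qquad\text{and}\qquad \tau_m(H)\ge\left(\frac12\binom km-\varepsilon\right)\tau_m^*(H).$$
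Consequently,
$$\frac12\binom km\le h(k,m)\le\binom km .$$

Lovász [15] proved $\tau\le(R/2)\tau^*$ for $R$-partite $R$-graphs. So the supremum of $\tau_m/\tau_m^*$ over $k$-partite $k$-graphs is exactly $\frac12\binom km$. Taking $m=k-1$ shows that (1) is asymptotically sharp.

**Theorem 2.** The Aharoni–Zerbib conjecture is false. More precisely:

1. $g(10,8)\le19$, whereas $h(10,8)\ge 22.5$.
2. For all sufficiently large $m$ and all $k\ge m+2$, we have $g(k,m)\le\frac13\binom km<h(k,m)$.
3. For all sufficiently large $m$ and all $k\ge2m$, we have $h(k,m)\ge\frac14e^{m/400}g(k,m)$.

In these cases even the fractional relaxation $\tau_m\le g(k,m)\tau_m^*$ fails.

Our construction has polynomial size, which gives a hardness result.

**Theorem 3.** Fix $1\le m<k$ and $\varepsilon>0$, and suppose $R=\binom km\ge4$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm approximates $\tau_m$ on $k$-graphs within the factor $\frac R2-1+\frac1{2R}-\varepsilon$. If the Unique Games Conjecture also holds, this factor can be replaced by $\frac R2-\varepsilon$.

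Thus the algorithm of [9] for $m=k-1$ is asymptotically optimal.

Finally we return to the question of Yuster [20] that motivated Baron and Kahn. Write $\tau_\triangle,\tau_\triangle^*,\nu_\triangle$ for the parameters $\tau_2,\tau_2^*,\nu_2$ of the $3$-graph of triangles of a graph. Define
$$T(\beta)=\limsup_{n\to\infty}\ \max\left\{\frac{\tau_\triangle(G)}{\nu_\triangle(G)}:|V(G)|=n,\ \tau_\triangle(G)\ge\beta n^2\right\}.$$
Baron and Kahn proved that $T(\beta)\to2$ as $\beta\to0$, without a rate. An argument of Liu and Zeng [14], following a special case in [20], gives $T(\beta)\le2-\Omega(\beta^2)$. We improve both sides and obtain the correct order.

**Theorem 4.** Every $n$-vertex graph satisfies
$$\tau_\triangle+\frac{\tau_\triangle^2}{560n^2}\le2\tau_\triangle^*.\tag{2}$$
Moreover, $T(\beta)=2-\Theta(\beta)$ as $\beta\to0$.

The main tool is Theorem 6. It shows that the vertex cover problem of an *arbitrary* $\binom km$-partite $\binom km$-graph can be simulated by the $m$-cover problem of a $k$-graph.

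## 2. Dense models

Expectations over finite sets are uniform, and $\langle u,v\rangle=\mathbb E\,uv$. A *cylinder intersection* in $[N]^m$ is a set $C_1\cap\dots\cap C_m$, where membership in $C_i$ does not depend on coordinate $i$. There are at most $2^{mN^{m-1}}$ such sets, and $[N]^m$ is one of them. Put
$$\|f\|_\square=\max_C|\langle f,1_C\rangle|,$$
where $C$ ranges over cylinder intersections.

If $u_1,\dots,u_m$ are nonnegative and $u_i$ does not depend on coordinate $i$, then
$$\Big|\mathbb E\,f\prod_i u_i\Big|\le\|f\|_\square\prod_i\|u_i\|_\infty.\tag{3}$$
This follows by writing $u_i=\int_0^{\|u_i\|_\infty}1_{\{u_i>t\}}\,dt$.

The next lemma is a simple quantitative dense model theorem. Its duality argument is due to Gowers [7] and to Reingold, Trevisan, Tulsiani and Vadhan [18]. For its use with random sets, see Conlon and Gowers [6].

**Lemma 5.** Let $0<p,\delta\le1$ and $N\ge28m(p\delta)^{-4}$. Form $S\subseteq[N]^m$ by including each point independently with probability $p$. With probability at least $1-3\exp(-p^2\delta^2N^m/4)$, both of the following hold.

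- (a) $\big||S|/(pN^m)-1\big|\le\delta$.
- (b) For every $I\subseteq S$ there is $\gamma:[N]^m\to[0,1]$ with $\|p^{-1}1_I-\gamma\|_\square\le\delta$.

*Proof.* By Hoeffding's inequality, (a) fails with probability at most $2\exp(-2p^2\delta^2N^m)$.

Suppose (b) fails for $I$. Put $f=p^{-1}1_I$ and $\omega=p^{-1}1_S$. By the minimax theorem, some convex combination $\varphi$ of the functions $\pm1_C$ satisfies $\langle f-\gamma,\varphi\rangle>\delta$ for every $\gamma:[N]^m\to[0,1]$. Take $\gamma=1_{\{\varphi>0\}}$. Since $0\le f\le\omega$, we obtain
$$\langle\omega-1,\varphi_+\rangle>\delta,\qquad\text{where }\varphi_+=\max(\varphi,0).$$

Let $\ell=\lceil4(p\delta)^{-2}\rceil$, and let $\psi$ be the average of $\ell$ independent samples from the convex combination defining $\varphi$. At each point the expected value of $|\psi-\varphi|$ is at most $\ell^{-1/2}\le p\delta/2$. As $|\omega-1|\le1/p$, some outcome satisfies
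$$\langle\omega-1,\psi_+\rangle>\delta/2.\tag{4}$$

The number of averages of $\ell$ functions $\pm1_C$ is at most
$$\big(2\cdot2^{mN^{m-1}}\big)^\ell\le\exp\big(7mN^{m-1}(p\delta)^{-2}\big)\le\exp(p^2\delta^2N^m/4).$$
For each fixed such average $\psi$, Hoeffding's inequality bounds the probability of (4) by $\exp(-p^2\delta^2N^m/2)$. A union bound completes the proof. ∎

## 3. Simulating an arbitrary partite hypergraph

Let $R=\binom km$. Let $F$ be an $R$-partite $R$-graph whose parts all have size $M$. Index its parts as $L_\sigma$, for $\sigma\in\binom{[k]}m$.

Define a random $k$-graph $H_N(F)$ as follows. Its parts $V_1,\dots,V_k$ are disjoint copies of $[N]$. For each $\sigma$, give each element of $\prod_{i\in\sigma}V_i$, viewed as an $m$-set, a uniformly random *label* in $L_\sigma$. All labels are independent. For $x\in V_1\times\dots\times V_k$, write $x_\sigma=(x_i)_{i\in\sigma}$. Declare $x$ an edge exactly when the labels of its $R$ subsets $x_\sigma$ form an edge of $F$.

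**Theorem 6.** Let $0<\varepsilon\le1$, and put $\delta=\varepsilon/(3RM^{2R})$. Suppose $N\ge28m(M/\delta)^4$, and put $\Lambda=N^m/M$. With probability at least $9/10$, the hypergraph $H=H_N(F)$ satisfies
$$\left|\frac{\tau_m(H)}\Lambda-\tau(F)\right|\le\varepsilon,\qquad\frac{\tau_m^*(H)}\Lambda\le\tau^*(F)+\varepsilon.$$

*Proof.* For $a\in L_\sigma$, let $S_a$ be the set of $m$-sets labelled $a$. It contains each point of $\prod_{i\in\sigma}V_i$ independently with probability $p=1/M$. The conclusions of Lemma 5 therefore hold for all $RM$ sets $S_a$, except with probability at most $3RM\exp(-7M^2/\delta^2)<1/10$. Assume they hold.

*Upper bounds.* Given an optimal integral or fractional vertex cover of $F$, give each labelled $m$-set the weight of its label. This is an integral or fractional $m$-cover of $H$, respectively. By (a), its weight is at most $(1+\delta)\Lambda$ times the original weight. Since $\tau^*(F)\le\tau(F)\le M$ and $\delta M\le\varepsilon$, both upper bounds follow.

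*Lower bound.* Let $\mathcal C$ be any $m$-cover of $H$, and put $f_a=M1_{S_a\setminus\mathcal C}$. By (b), choose $[0,1]$-valued functions $\gamma_a$ with $\|f_a-\gamma_a\|_\square\le\delta$. Comparing means and using (a) gives
$$1-\mathbb E\gamma_a\le|\mathcal C\cap S_a|/\Lambda+2\delta.\tag{5}$$

Fix an edge $(a_\sigma)_\sigma$ of $F$. Since $\mathcal C$ is an $m$-cover,
$$\prod_\sigma f_{a_\sigma}(x_\sigma)=0\qquad\text{for every }x.$$
Replace the factors $f_{a_\sigma}$ by $\gamma_{a_\sigma}$ one at a time. To bound the effect of the replacement at $\sigma$, fix all coordinates outside $\sigma$. Each other factor takes values in $[0,M]$ and is independent of at least one coordinate in $\sigma$. By (3), the replacement changes the mean of the product by at most $\delta M^{R-1}$. Hence
$$\mathbb E_x\prod_\sigma\gamma_{a_\sigma}(x_\sigma)\le R\delta M^{R-1}.\tag{6}$$

We now extract a vertex cover of $F$. Choose $x$ uniformly. Given $x$, form $Z\subseteq V(F)$ by including each $a\in L_\sigma$ independently with probability $1-\gamma_a(x_\sigma)$. Then add one vertex from each edge of $F$ that $Z$ misses.

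The probability that $Z$ misses a given edge is the left side of (6), and $F$ has at most $M^R$ edges. The expected size of the resulting cover is at least $\tau(F)$, so (5) gives
$$\tau(F)\le\frac{|\mathcal C|}\Lambda+2\delta RM+R\delta M^{2R-1}\le\frac{|\mathcal C|}\Lambda+\varepsilon.\qquad∎$$

**Proof of Theorem 1.** We use a version of the example of Aharoni, Holzman and Krivelevich [1]. Fix an integer $q\ge 2$. Each of the $R$ parts of $F$ has one vertex of each *value* $1,\dots,q$, and $Rq$ vertices of value $0$. The edges are the transversals of total value at least $Rq/2$.

Giving weight $2j/(Rq)$ to each vertex of value $j$ shows that $\tau^*(F)\le q+1$.

Now let $Z$ be a set of fewer than $Rq/2$ vertices, with $z_\sigma$ of them in $L_\sigma$. Then $L_\sigma\setminus Z$ has a vertex of value at least $q-z_\sigma$; if $z_\sigma\ge q$, use a vertex of value $0$. These vertices have total value at least $Rq-|Z|>Rq/2$, so they form an edge missed by $Z$. Thus $\tau(F)\ge Rq/2$.

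By Theorem 6 with error $1$, for every large $N$ some $H$ has
$$\tau_m(H)\ge(Rq/2-1)\Lambda,\qquad\tau_m^*(H)\le(q+2)\Lambda.$$
Taking $q$ large proves the theorem. ∎

**Proof of Theorem 3.** Guruswami, Sachdeva and Saket [8] proved that, for $R\ge4$ and every $\varepsilon>0$, approximating the vertex cover number of an $R$-partite $R$-graph with a given partition is NP-hard within $\frac R2-1+\frac1{2R}-\varepsilon$. Under the Unique Games Conjecture it is NP-hard within $\frac R2-\varepsilon$. (As usual, vertex weights can be removed by rounding and duplicating vertices.)

Given a nonempty instance $F$, add isolated vertices so that its parts have a common size $M$. For fixed $k,m$ and $\varepsilon'>0$, Theorem 6 allows $N$ to be polynomial in $M$. So $H=H_N(F)$ can be constructed in randomized polynomial time. Since $\tau(F)\ge1$, with probability at least $9/10$ the number $\tau_m(H)/\Lambda$ is within a factor $1\pm\varepsilon'$ of $\tau(F)$. Taking $\varepsilon'$ small transfers both hardness results. ∎

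## 4. Hypergraphs with matching number one

We now prove Theorem 2. We need a crude bound for Turán systems, obtained by a standard random colouring argument.

**Lemma 7.** Let $2\le m<t\le n$. There is a family of at most $2t^2\binom nm/\binom tm$ subsets of $[n]$ of size $m$ such that every $t$-subset of $[n]$ contains one of them.

*Proof.* Put $D=\binom tm$. We may assume $D>2t^2$, since otherwise we can take all $m$-sets. Then $p=t\ln D/D<1$.

Choose each $m$-subset of $[D]$ independently with probability $p$. The expected number of $t$-subsets containing no chosen set is at most $D^te^{-pD}=1$. Add one $m$-subset of each such $t$-set. This shows that some family $\mathcal S$ of at most $p\binom Dm+1$ sets has a member inside every $t$-subset of $[D]$.

Now choose a uniformly random map $\phi:[n]\to[D]$. Take every $m$-set on which $\phi$ is not injective, and every $m$-set whose image lies in $\mathcal S$. Every $t$-set contains a set that is taken. Since $\binom Dm\ge D$ and $D\le2^t$, a given $m$-set is taken with probability at most
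$$\frac{\binom m2+t\ln D+1}{D}\le\frac{2t^2}D.\qquad∎$$

### Setup

Let $\nu_m(H)=1$, so that any two edges share at least $m$ vertices. Put $s=k-m$.

We may assume that two edges share exactly $m$ vertices. Indeed, choose edges $e,e'$, possibly equal, that minimize $j=|e\cap e'|$. In $e$, replace $j-m$ vertices of $e\cap e'$ by new vertices. The resulting $k$-set meets every edge in at least $m$ vertices, and meets $e'$ in exactly $m$. Adding it to $H$ preserves $\nu_m=1$ and does not decrease $\tau_m$.

Write these two edges as $I\cup A$ and $I\cup B$, where $I,A,B$ are disjoint, $|I|=m$ and $|A|=|B|=s$. Put $U=I\cup A\cup B$.

Say that an edge $e$ has *type* $i=|I\setminus e|$. It must then have at least $i$ vertices in each of $A$ and $B$. In particular $i\le\min(m,s)$, and:

- **(P1)** The edges of type $i$ are covered by the $\binom mi\binom si$ sets with $m-i$ vertices in $I$ and $i$ vertices in $A$.
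- **(P2)** Each edge of type $i$ has at least $m+i$ vertices in $U$.

### Proof of Theorem 2(1)

Here $|I|=8$, $|A|=|B|=2$ and $|U|=12$. Split $I$ into two $4$-sets $I_1,I_2$. Partition the complete bipartite graph between them into four perfect matchings $M_{ab}$, indexed by $(a,b)\in A\times B$. Consider the following nineteen $4$-sets:
$$A\cup B,\qquad I_1,\qquad I_2,\qquad\{x,y,a,b\}\quad(a\in A,\ b\in B,\ xy\in M_{ab}).$$

Let $e$ be an edge. According as its type is $0$, $1$ or $2$, the set $U\setminus e$ is contained in $A\cup B$, is contained in a triple $\{x,a,b\}$ with $x\in I$, $a\in A$, $b\in B$, or is a pair in $I$. In each case it lies in one of the nineteen sets.

Their complements in $U$ therefore form an $8$-cover, and $g(10,8)\le19$. Theorem 1 gives $h(10,8)\ge45/2$. ∎

### Proof of Theorem 2(2) and (3)

**Small $s$.** Suppose $2\le s\le m^{1/3}$. By (P1) and Vandermonde's identity, the edges of type less than $s$ have a cover of size
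$$\binom ks-\binom ms\le\frac{s^2}m\binom km .$$
Here we used $\binom ms/\binom ks\ge(1-s/m)^s\ge1-s^2/m$.

If $e$ has type $s$, then $U\setminus e$ is an $s$-subset of $I$. Split $I$ into $\lceil m/2\rceil$ groups of size at most two. For each choice of $s$ groups, choose a $2s$-subset of $U$ containing them, and take its complement in $U$. These $m$-sets cover all edges of type $s$, and their number is at most $\binom{\lceil m/2\rceil}s\le2^{-s}\binom ks$. Hence
$$g(k,m)\le\left(2^{-s}+\frac{s^2}m\right)\binom km\le\left(\frac14+m^{-1/3}\right)\binom km.\tag{7}$$

**A general estimate.** Put $\mu=ms/k$. Fix $0<d<\mu$, and let $i_0=\lceil\mu-d\rceil$, so that $1\le i_0\le\min(m,s)$.

The numbers $\binom mi\binom si/\binom km$ form a hypergeometric distribution with mean $\mu$. By (P1) and the hypergeometric lower-tail bound [12, Theorem 2.10], the edges of type less than $i_0$ have a cover of size at most $e^{-d^2/(2\mu)}\binom km$.

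For the other edges, use (P2) and apply Lemma 7 on $U$ with $t=m+i_0\le2m$. This gives a cover of size at most $8m^2Q\binom km$, where
$$Q=\frac{\binom{m+2s}m}{\binom{m+s}m\binom{m+i_0}m}
\le\prod_{j=1}^m\frac{1+s/(s+j)}{1+\mu/j}\ \cdot\ \prod_{j=1}^m\frac{\mu+j}{\mu-d+j}.$$

For $j\le m$ we have $js/(s+j)\le\mu$, so each factor of the first product is at most $1$. For $j\le\mu/3$ the factor is at most $1/2$. The first product is therefore at most $2^{1-\mu/3}$. The second is at most
$$\exp\Big(d\sum_{j=1}^m\frac1{\mu-d+j}\Big)\le\Big(1+\frac m{\mu-d}\Big)^d.$$
Thus
$$\frac{g(k,m)}{\binom km}\le e^{-d^2/(2\mu)}+16m^2\,2^{-\mu/3}\Big(1+\frac m{\mu-d}\Big)^d.\tag{8}$$

**Conclusion.** If $s>m^{1/3}$, then $\mu\ge\min(m,s)/2\ge m^{1/3}/2$. Take $d=\mu^{2/3}$. Since $\mu^{1/3}/\ln m\to\infty$, the right side of (8) tends to zero as $m\to\infty$, uniformly in such $s$. Together with (7) and Theorem 1, this proves part 2.

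If $k\ge2m$, then $\mu\ge m/2$. Take $d=\mu/10$, so that $1+m/(\mu-d)<4$. For large $m$, the right side of (8) is at most
$$e^{-m/400}+16m^2\,2^{-m/15}\le2e^{-m/400}.$$
With Theorem 1, this proves part 3. ∎

## 5. Triangles in dense graphs

The hypergraphs of Section 3 need not be the full triangle systems of graphs, so Theorem 4 requires separate arguments.

### The lower bound

We use the Baron–Kahn construction without its cliques and without sparsifying its two sides. Lemma 5 and a short spectral argument replace their analysis.

Alon [3] constructed, for every large $j$ not divisible by $3$, a triangle-free $d$-regular graph on $t=8^j$ vertices with $d=\Theta(4^j)$ and all nontrivial eigenvalues at most $\lambda=O(2^j)$ in absolute value. Fix such a graph, and put $\rho=d/t$ and $\kappa=\lambda/d$. Then $\rho=\Theta(2^{-j})$ and $\kappa=O(\rho)$.

Let $X,Y$ be disjoint sets of size $N$, a large multiple of $t$. On each, place a balanced blow-up of Alon's graph by independent sets, and call these edges *blue*. Each side has $\rho N^2/2$ blue edges. The eigenvalue bound gives, for every $u:X\to\mathbb R$,
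$$\mathbb E_{xx'\text{ blue}}\,u(x)u(x')\ge(\mathbb Eu)^2-\kappa\,\mathbb Eu^2,\tag{9}$$
and likewise on $Y$.

Join each pair in $X\times Y$ by a *red* edge independently with probability $\rho$. Given $\delta>0$, fix an outcome $G$ whose red edges satisfy Lemma 5 with $m=2$ and $p=\rho$. Every triangle has two red edges, so
$$\nu_\triangle(G)\le(1+\delta)\rho N^2/2.\tag{10}$$

Let $\mathcal C$ be a triangle cover, containing fractions $\xi_X,\xi_Y$ of the blue edges on the two sides. Let $I$ be the set of red edges outside $\mathcal C$. Take $\gamma$ from Lemma 5(b), and put $w=\mathbb E\gamma$. Then
$$\frac{|\mathcal C|}{\rho N^2}\ge1-w-2\delta+\frac{\xi_X+\xi_Y}2.\tag{11}$$

Let $b(x,x')$ indicate the blue edges in $X$ outside $\mathcal C$. Since $b(x,x')1_I(x,y)1_I(x',y)$ is identically zero, two applications of (3) give
$$\mathbb E_{x,x',y}\,b(x,x')\gamma(x,y)\gamma(x',y)\le2\delta/\rho.\tag{12}$$

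Put $\eta=\sqrt\delta$, and define
$$D(x)=\eta+\mathbb E_y\gamma(x,y),\qquad D(y)=\eta+\mathbb E_x\gamma(x,y),\qquad u(x,y)=\frac{\gamma(x,y)}{\sqrt{D(x)}}.$$
We have $\mathbb E_yu(x,y)^2\le1$ for all $x$. By Cauchy–Schwarz, $K(x,x')=\mathbb E_yu(x,y)u(x',y)$ is at most $1$. Use this bound on the blue edges in $\mathcal C$, and use (12) with $D\ge\eta$ on the others. This gives
$$\mathbb E_{xx'\text{ blue}}K(x,x')\le\xi_X+2\eta/\rho^2.$$

By (9), the left side is at least $\mathbb E_ya(y)^2-\kappa$, where $a(y)=\mathbb E_xu(x,y)$. Since $a(y)^2\ge2a(y)\sqrt{D(y)}-D(y)$, we obtain
$$\xi_X\ge2\,\mathbb E_{x,y}\,\gamma(x,y)\sqrt{\frac{D(y)}{D(x)}}-w-\kappa-\frac{3\eta}{\rho^2}.$$
Add the symmetric inequality for $Y$ and use $z+z^{-1}\ge2$ to get
$$\frac{\xi_X+\xi_Y}2\ge w-\kappa-\frac{3\eta}{\rho^2}.$$

Substitute this in (11), and let $\delta\to0$ slowly as $N\to\infty$. We obtain $\tau_\triangle(G)\ge(1-\kappa-o(1))\rho N^2$. By (10), the ratio $\tau_\triangle(G)/\nu_\triangle(G)$ is at least $2-2\kappa-o(1)$.

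For every small $\beta$ we can choose $j$ with $5\beta\le\rho=O(\beta)$. Then $\tau_\triangle(G)\ge\beta(2N)^2$ for large $N$, and so $T(\beta)\ge2-O(\beta)$.

### The upper bound

The next lemma improves a saving of order $r^3/n^4$ in [14] to order $r^2/n^2$. The removal of blue neighbourhoods also appears there. The additional idea is to use all the resulting classes at once.

**Lemma 8.** Suppose the edges of an $n$-vertex graph are coloured red and blue, with $r$ red edges, and every triangle has at most one blue edge. Then $\tau_\triangle\le r-r^2/(20n^2)$.

*Proof.* Assume $r>0$, and put $L=\lceil2n^2/r\rceil\le5n^2/(2r)$.

While some remaining vertex has at least $n/L$ blue neighbours among the remaining vertices, remove those neighbours and make them a class. This produces at most $L$ classes, each an independent set. The remaining vertices span at most $n^2/(2L)\le r/4$ blue edges. Distribute them independently and uniformly among $L$ further classes. Allowing empty classes, we have $2L$ classes in all.

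Independently give each vertex a uniformly random side, $0$ or $1$, and choose a uniformly random permutation $\pi$ of the classes.

- Keep a red edge exactly when it joins side $0$ of some class $i$ to side $1$ of class $\pi(i)$.
- Keep a blue edge unless its ends have the same class and the same side.

If two kept red edges share a vertex, their other ends have the same class and side, so no kept edge joins those ends. The kept graph is therefore triangle-free.

In expectation, $r/(4L)$ red edges are kept and at most $r/(8L)$ blue edges are deleted. Hence $\tau_\triangle\le r-r/(8L)\le r-r^2/(20n^2)$. ∎

**Proof of (2).** Let $y$ be an optimal fractional triangle cover of $G$. Write $\tau=\tau_\triangle(G)$ and $\Delta=2\tau_\triangle^*(G)-\tau$.

We use threshold covers, as in [14]. Choose $\theta\in(0,1/3)$ uniformly, and choose a uniformly random bipartition of the vertices. Delete all edges with $y_e>(1-\theta)/2$, and all noncrossing edges with $y_e\ge\theta$.

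This destroys every triangle. A triangle with an edge of weight below $\theta$ has another edge of weight above $(1-\theta)/2$. Any other triangle has a noncrossing edge of weight at least $\theta$.

An edge $e$ is deleted with probability $2y_e-\sigma(y_e)$, where
$$\sigma(z)=\begin{cases}z/2,&0\le z\le1/3,\\ 1/2-z,&1/3\le z\le1/2,\\ 2z-1,&z\ge1/2.\end{cases}$$
Consequently $0\le\sum_e\sigma(y_e)\le\Delta$.

Let $B=\{e:y_e>3/5\}$. Colour each other edge blue if $y_e<1/5$, and red otherwise. Let $r$ be the number of red edges. Since $\sigma(y_e)>1/5$ on $B$, we have $|B|\le5\Delta$. The red edges together with $B$ form a cover, and $1\le2z+6\sigma(z)$ for all $z\ge1/5$. Therefore
$$\tau\le r+|B|\le2\tau_\triangle^*+6\Delta=\tau+7\Delta.$$

No triangle of $G-B$ has two blue edges. Lemma 8 gives
$$\tau\le|B|+r-\frac{r^2}{20n^2},\qquad\text{and hence}\qquad\Delta\ge\frac{r^2}{140n^2}.$$
If $\Delta\le\tau/10$, then $r\ge\tau-5\Delta\ge\tau/2$, and (2) follows. If $\Delta>\tau/10$, then (2) follows from $\tau\le n^2$. ∎

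Finally, Haxell and Rödl [11] proved that $\tau_\triangle^*\le\nu_\triangle+o(n^2)$, uniformly over $n$-vertex graphs. When $\tau_\triangle\ge\beta n^2$, inequality (2) therefore gives
$$(1+\beta/560)\,\tau_\triangle\le(2+o(1))\,\nu_\triangle.$$
Thus $T(\beta)\le2/(1+\beta/560)$, which completes the proof of Theorem 4. ∎

## References

1. R. Aharoni, R. Holzman, M. Krivelevich, On a theorem of Lovász on covers in $r$-partite hypergraphs, *Combinatorica* 16 (1996).
2. R. Aharoni, S. Zerbib, A generalization of Tuza's conjecture, *J. Graph Theory* 94 (2020).
3. N. Alon, Explicit Ramsey graphs and orthonormal labelings, *Electron. J. Combin.* 1 (1994), R12.
4. J. D. Baron, J. Kahn, Tuza's conjecture is asymptotically tight for dense graphs, *Combin. Probab. Comput.* 25 (2016).
5. A. Basit, D. McGinnis, H. Simmons, M. Sinnwell, S. Zerbib, Improved bounds on a generalization of Tuza's conjecture, *Electron. J. Combin.* 29 (2022), P4.14.
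6. D. Conlon, W. T. Gowers, Combinatorial theorems in sparse random sets, *Ann. of Math.* 184 (2016).
7. W. T. Gowers, Decompositions, approximate structure, transference, and the Hahn–Banach theorem, *Bull. London Math. Soc.* 42 (2010).
8. V. Guruswami, S. Sachdeva, R. Saket, Inapproximability of minimum vertex cover on $k$-uniform $k$-partite hypergraphs, *SIAM J. Discrete Math.* 29 (2015).
9. V. Guruswami, S. Sandeep, Approximate hypergraph vertex cover and generalized Tuza's conjecture, *SIAM J. Discrete Math.* 39 (2025).
10. P. E. Haxell, Packing and covering triangles in graphs, *Discrete Math.* 195 (1999).
11. P. E. Haxell, V. Rödl, Integer and fractional packings in dense graphs, *Combinatorica* 21 (2001).
12. S. Janson, T. Łuczak, A. Ruciński, *Random Graphs*, Wiley, 2000.
13. M. Krivelevich, On a conjecture of Tuza about packing and covering of triangles, *Discrete Math.* 142 (1995).
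14. Z. Liu, Q. Zeng, Tuza's conjecture under an edge-count condition, arXiv:2610.15539.
15. L. Lovász, On minimax theorems of combinatorics (in Hungarian), *Mat. Lapok* 26 (1975).
16. Nguyen Minh Vuong, A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture, arXiv:2612.12882.
17. A. Parker, New bounds on a generalization of Tuza's conjecture, *Electron. J. Combin.* 32 (2025), P2.20.
18. O. Reingold, L. Trevisan, M. Tulsiani, S. Vadhan, Dense subsets of pseudorandom sets, *FOCS* 2008.
19. S. Wang, A tight fractional version of generalized Tuza's conjecture, arXiv:2609.35836.
20. R. Yuster, Dense graphs with a large triangle cover have a large triangle packing, *Combin. Probab. Comput.* 21 (2012).
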